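\documentclass[10pt,reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand*{\X}{\mathcal{X}}
\newcommand*{\M}{\mathcal{M}}
\newcommand*{\B}{\mathcal{B}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\T}{\mathbb{T}}
\newcommand*{\e}{\mathrm{e}}
\newcommand{\1}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent{\bf Step \##1.}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{hyp}{Hypothesis}

\numberwithin{equation}{section}

\begin{document}

\title[Path crossing without aperiodicity]{Path crossing without aperiodicity: a Perron--Frobenius theorem for nonconservative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


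\begin{abstract}
Cloez and Gabriel derived the exponential convergence of positive semigroups from a Lyapunov condition, a path crossing condition and an aperiodicity condition.
We drop the third one and weaken the first two into a criterion which is necessary and sufficient for the uniform convergence of time averages.
Under this criterion there are exactly three behaviors: exponential convergence to the Perron profile, exponential convergence to a periodic rotation, and a singular regime in which convergence holds with no rate.
A purely qualitative overlap condition characterizes the first one.
For a selection-mutation equation with drift, all three occur, and the law of the mutation sizes decides between them.
\end{abstract}

\maketitle

\section{The main results}

This note describes the large time behavior of positive semigroups which satisfy an irreducibility condition but need not be aperiodic.
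We begin with the functional framework, taken from~\cite{BCGM,CG}.

\medskip

Let $\X$ be a measurable space and $V:\X\to(0,\infty)$ a measurable weight.
The space $\B(V)$ consists of the measurable functions with $\|f\|_{\B(V)}=\sup_\X|f|/V<\infty$.
The space $\M(V)$ consists of the differences of positive measures which integrate $V$, with the norm $\|\mu\|_{\M(V)}=|\mu|(V)$.
Their positive cones are $\B_+(V)$ and $\M_+(V)$.
We write $f\mu$ for the measure with density $f$ with respect to $\mu$, and $h\otimes\gamma$ for the kernel $f\mapsto\gamma(f)h$.

Let $(M_t)_{t\geq0}$ be a semigroup of positive kernels, acting on functions by $f\mapsto M_tf$ and on measures by $\mu\mapsto\mu M_t$.
Throughout we make three regularity assumptions: the $\sigma$-field of $\X$ is countably generated, the maps $(t,x)\mapsto M_tf(x)$ are measurable, and the operator norm $\|M_t\|=\|M_tV\|_{\B(V)}$ is locally bounded in $t$.
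(The first two are not listed in~\cite{CG}. They hold for the Feynman--Kac semigroups of right-continuous Markov processes on separable metric spaces.)
The growth rate of the semigroup is
\[\lambda_*=\lim_{t\to\infty}\tfrac1t\log\|M_t\|=\inf_{t>0}\tfrac1t\log\|M_t\|\in[-\infty,\infty).\]
An \emph{eigentriplet} is an element $(\gamma,h,\lambda)$ of $\M_+(V)\times\B_+(V)\times\R$ such that $\gamma(h)=\|h\|_{\B(V)}=1$, and $\gamma M_t=\e^{\lambda t}\gamma$, $M_th=\e^{\lambda t}h$ for all $t\geq0$.

\medskip

Our starting point is the main theorem of Cloez and Gabriel~\cite{CG}.
It involves a set $K$, a time $\tau>0$, a function $0<\psi\leq V$ with $\inf_K\psi/V>0$, constants $\beta>\alpha>0$ and $c,C>0$, and probability measures $\sigma_{x,y}$ on $[0,\tau]$.
Besides bounds on the time interval $[0,\tau]$, its assumptions are the Lyapunov, path crossing and aperiodicity conditions
\begin{gather}
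M_\tau V\leq\alpha V+C\1_K\psi\qquad\text{and}\qquad M_\tau\psi\geq\beta\psi,\label{CG1}\\
\frac{\delta_xM_\tau}{\psi(x)}\geq c\int_0^\tau\frac{\delta_yM_{\tau-s}}{\psi(y)}\,\sigma_{x,y}(ds)\qquad\text{for all }x,y\in K,\label{CG2}\\
\inf_{x,x'\in K}\,\sup_{y\in K}\int_0^\tau\frac{M_{\tau-s}(\psi\1_K)(y)}{\psi(y)}\,(\sigma_{x,y}\wedge\sigma_{x',y})(ds)>0.\label{CG3}
\end{gather}
The last one is written here in the form in which it is used in the proof in~\cite{CG}, and the global version of the theorem is the case $K=\X$, $V=\psi=\1$.
The conclusion is that there is a unique eigentriplet and that, for some $C,\omega>0$,
\begin{equation}\label{conv}
\big\|\e^{-\lambda t}\mu M_t-\mu(h)\gamma\big\|_{\M(V)}\leq C\e^{-\omega t}\|\mu\|_{\M(V)}\qquad\text{for all }t\geq0,\ \mu\in\M(V).
\end{equation}
These conditions are not necessary for~\eqref{conv}, and the theorem is silent when~\eqref{CG3} fails.
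We address both points by means of the following assumption.

\begin{hyp}\label{hyp}
There are a measurable set $K\subset\X$, a real number $b\leq\lambda_*$, and constants $\tau,T,C_0>0$ and $\kappa\in(0,1)$ such that
\begin{enumerate}[label={\rm(C\arabic*)},itemsep=2mm]
\item\label{C1} $\e^{-b\tau}M_\tau V\leq\kappa V$ on $\X\setminus K$;
\item\label{C2} for all $x,y\in K$ there are probability measures $\rho_{x,y}$ and $\rho'_{x,y}$ on $[0,T]$ such that, for all $f\in\B_+(V)$,
\[\int_0^T\e^{-bs}\,\frac{M_sf(y)}{V(y)}\,\rho_{x,y}(ds)\leq C_0\int_0^T\frac{M_sf(x)}{V(x)}\,\rho'_{x,y}(ds)+\kappa\|f\|_{\B(V)}.\]
\end{enumerate}
\end{hyp}

A few comments are in order.
The value of $\lambda_*$ need not be known.
Any lower bound can serve as $b$, and an inequality $M_\tau\psi\geq\e^{b\tau}\psi$ for a nonzero $\psi\in\B_+(V)$ provides one.
Once $b$ is chosen, \ref{C1} and~\ref{C2} only involve a bounded time interval.
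In particular~\eqref{CG1} and~\eqref{CG2} imply Hypothesis~\ref{hyp} with $\e^{b\tau}=\beta$, $\kappa=\alpha/\beta$ and $\rho'_{x,y}=\delta_\tau$, and in that case the last term of~\ref{C2} is not used.

Condition~\ref{C2} relaxes~\eqref{CG2} in two ways.
The crossing time may be random for both trajectories, and some of the mass issued from $y$ may never be crossed, as long as it stays below the growth $\e^{bs}$.
Take for instance the generator $f\mapsto af+\int_0^1f$ on $[0,1]$, with $a$ bounded and $V=\1$.
Then $\delta_yM_1$ is the sum of $\e^{a(y)}\delta_y$ and of a density lying between two positive constants.
The atom rules out~\eqref{CG2} whenever $x\neq y$.
But if $\lambda_*>\sup a$, Hypothesis~\ref{hyp} holds with $K=[0,1]$, $b=\lambda_*$, $\rho_{x,y}=\rho'_{x,y}=\delta_1$ and $\kappa=\e^{\sup a-\lambda_*}$.
The value $\kappa=1$ cannot be allowed in what follows, as the identity semigroup on two points shows.

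\medskip

Our first result identifies the semigroups which satisfy Hypothesis~\ref{hyp}.

\begin{theo}\label{th:mean}
Hypothesis~\ref{hyp} holds if and only if there is an eigentriplet $(\gamma,h,\lambda)$ such that
\begin{equation}\label{mean}
\Big\|\frac1t\int_0^t\e^{-\lambda s}M_s\,ds-h\otimes\gamma\Big\|\xrightarrow[t\to\infty]{}0.
\end{equation}
In that case this norm is at most $C/t$ for all $t>0$, $\lambda=\lambda_*$, $\inf_Kh/V>0$ and $\gamma(K)>0$.
Moreover $h$ and $\gamma$ span the right and left eigenspaces associated with $\lambda$.
\end{theo}

The second one describes the semigroup itself, with no further assumption.

\begin{theo}\label{th:main}
Assume Hypothesis~\ref{hyp} and set $S_t=\e^{-\lambda t}M_t$. Exactly one of the following cases occurs.
\begin{enumerate}[label={\rm(\roman*)},itemsep=2mm,leftmargin=8mm]
\item\label{i} {\rm Ergodic case.} The exponential convergence~\eqref{conv} holds.
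\item\label{ii} {\rm Periodic case.} There are a period $p>0$, a measurable set $Y\subset\{h>0\}$, a measurable phase $\phi:Y\to\T=\R/p\Z$ and a measurable family $(\gamma_\theta)_{\theta\in\T}$ in $\M_+(V)$ such that $h\gamma_\theta$ is a probability measure carried by $\{\phi=\theta\}$,
\[\gamma_\theta S_t=\gamma_{\theta+t}\qquad\text{and}\qquad\gamma=\frac1p\int_\T\gamma_\theta\,d\theta.\]
There are $C,\omega>0$ and, for each $\mu\in\M(V)$, a finite signed measure $m_\mu$ on $\T$ such that
\begin{equation}\label{per}
\Big\|\mu S_t-\int_\T\gamma_{\theta+t}\,m_\mu(d\theta)\Big\|_{\M(V)}\leq C\e^{-\omega t}\|\mu\|_{\M(V)}\qquad\text{for all }t\geq0.
\end{equation}
If $\mu$ is carried by $Y$, then $m_\mu$ is the image of $h\mu$ under $\phi$.
\item\label{iii} {\rm Singular case.} We have
\begin{equation}\label{sing}
\text{for $\gamma$-almost every $x$ and all $t\geq0$,}\qquad h\,(\delta_xS_t)\perp\gamma.
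\end{equation}
Nevertheless, as $t\to\infty$,
\begin{enumerate}[label={\rm(\alph*)}]
\item $\big\|\frac1\varepsilon\int_t^{t+\varepsilon}S_s\,ds-h\otimes\gamma\big\|\to0$ for every $\varepsilon>0$;
\item $S_tf\to\gamma(f)h$ in $\B(V)$ for every $f\in\B(V)$ such that $M_sf\to f$ pointwise as $s\to0$;
\item $\mu S_t\to\mu(h)\gamma$ in $\M(V)$ for every $\mu\in\M(V)$ with $\mu\ll\gamma$.
\end{enumerate}
The last convergence has no rate: for any positive sequence $r_n\to0$ there is such a $\mu$ for which $r_n^{-1}\|\mu S_n-\mu(h)\gamma\|_{\M(V)}$ is unbounded.
\end{enumerate}
Case~\ref{i} occurs if and only if
\begin{equation}\label{overlap}
\text{for all $x,x'\in K$ there is $t\geq0$ such that}\quad(\delta_xM_t\wedge\delta_{x'}M_t)(K)>0.
\end{equation}
\end{theo}

No uniformity in $x,x'$ is required in~\eqref{overlap}.
Aperiodicity can also be read from crossing times.
We call \emph{crossing measure from $x$ to $y$} a nonzero finite positive measure $\sigma$, carried by some interval $[0,L]$, such that
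\begin{equation}\label{crossing}
\delta_xM_t\geq\int_0^L\delta_yM_{t-s}\,\sigma(ds)
\end{equation}
for $t=L$, and therefore for all $t\geq L$.
If $\sigma$ is a crossing measure from $x$ to $y$ and $\sigma'$ one from $y$ to $z$, then $\sigma*\sigma'$ is one from $x$ to $z$, and the lengths $L$ add up.
A measure on $\R$ is \emph{spread out} if one of its convolution powers is not singular with respect to the Lebesgue measure.

\begin{coro}\label{coro}
\begin{enumerate}[label={\rm(\alph*)},leftmargin=8mm]
\item An eigentriplet satisfying~\eqref{conv} exists if and only if Hypothesis~\ref{hyp} and~\eqref{overlap} hold for some set $K$.
\item Under Hypothesis~\ref{hyp}, \eqref{conv} holds if from each $x\in K$ there is a nonsingular crossing measure to some $y\in K$.
\item Under~\eqref{CG1} and~\eqref{CG2} alone, Theorems~\ref{th:mean} and~\ref{th:main} apply, $h>0$, and the eigentriplet is unique.
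The convergence~\eqref{conv} then holds under~\eqref{CG3}, and also as soon as a single one of the measures $\sigma_{x,y}$ is spread out.
\end{enumerate}
\end{coro}

By analogy with finite chains, one might expect~\eqref{CG1} and~\eqref{CG2} to force a stationary or periodic limit in $\M(V)$.
This is false: we will see in Section~\ref{sec:app} that all three cases occur under these two conditions.

\medskip

Let us compare these statements with earlier work.
Bansaye, Cloez, Gabriel and Marguet~\cite{BCGM}, following Champagnat and Villemonais~\cite{CV}, characterize~\eqref{conv} by Lyapunov conditions, a minorization at a fixed time, and a comparison of masses over all times.
Velleret~\cite{Vel} obtains this comparison from a weak Harnack inequality with a small failure term, and also proves converse statements.
Villemonais~\cite{Vil} derives quasi-compactness from a condition like~\ref{C1} and the domination of $M_\tau$ by a compact operator, up to an error smaller than the spectral radius.
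The idea of allowing an error term in~\ref{C2} comes from these last two papers.
All these criteria contain a minorization or a compactness property at a fixed time, and they exclude cases~\ref{ii} and~\ref{iii}.
On the other hand, \cite{BCGM} gives an explicit $\omega$, which we do not, and~\cite{Vil} allows several dominant classes.

The three cases are those of renewal theory, namely spread out, lattice and singular nonlattice cycle lengths~\cite{Tho}.
The alternative between regular and singular Harris recurrent processes goes back to Duflo and Revuz~\cite{DR}, see also~\cite{NN}.
Gl\"uck and Martin~\cite{GlM} proved that an irreducible stochastic $C_0$-semigroup on $L^1$ converges in operator norm if and only if it is uniformly mean ergodic and partially integral.
Our characterization of case~\ref{i} is a counterpart of this theorem for nonconservative kernels.
The group structure of the boundary spectrum, and strong convergence to a rotation in $L^p$, are classical, see~\cite[C-III and C-IV]{Nagel} and~\cite{FGM}.
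An exponential rate towards a periodic limit was obtained by Gabriel and Martin~\cite{GM} for an equal mitosis equation, whose phase is explicit.
To our knowledge the equivalence in Theorem~\ref{th:mean}, the general validity of~\eqref{per}, and the resulting classification in operator norm are new.

\medskip

We turn to the proofs.
Replacing $M_t$ by $f\mapsto V^{-1}M_t(Vf)$, we may and do assume that $V=\1$.
From now on $\|\cdot\|$ is the supremum norm, the total variation norm or the operator norm, and $C$ is a constant which may change from line to line.
Time integrals of kernels are defined pointwise.
We set
\[S_t=\e^{-\lambda t}M_t,\qquad A_t=\frac1t\int_0^tS_s\,ds,\qquad\Pi=h\otimes\gamma.\]
Theorem~\ref{th:mean} rests on a Harnack inequality for almost invariant functions.

\begin{lem}\label{lem:harnack}
Assume Hypothesis~\ref{hyp}, with $T\geq\max(\tau,1)$ without loss of generality.
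Take $\lambda=\lambda_*$ and let $\Delta(u)=\sup_{0\leq s\leq T}\|S_su-u\|$.
Then $K\neq\emptyset$ and, for every bounded measurable real function $u$,
\[\|u\|\leq C\big(|\inf\nolimits_Ku|+\Delta(u)\big).\]
\end{lem}

\begin{proof}
Since $b\leq\lambda$, we have $S_\tau\1\leq\kappa$ outside $K$, and~\ref{C2} gives, for $f\geq0$ and $x,y\in K$,
\begin{equation}\label{C2S}
\int S_sf(y)\,\rho_{x,y}(ds)\leq C_1\int S_sf(x)\,\rho'_{x,y}(ds)+\kappa\|f\|,\qquad C_1=C_0\e^{|\lambda|T}.
\end{equation}
By definition of $\lambda_*$ we have $\|S_t\|\geq1$ for all $t$, so $K\neq\emptyset$.

Let $m=\inf_Ku$.
Outside $K$ we have $u\geq S_\tau u-\Delta(u)\geq-\kappa\|u_-\|-\Delta(u)$, and on $K$ we have $u\geq-|m|$.
Hence $(1-\kappa)\|u_-\|\leq|m|+\Delta(u)$.
As $u_+=u+u_-$, it follows that $\Delta(u_+)\leq C(|m|+\Delta(u))$.
Now~\eqref{C2S} with $f=u_+$ yields
\[u_+(y)-\Delta(u_+)\leq C_1\big(u_+(x)+\Delta(u_+)\big)+\kappa\|u_+\|\qquad\text{for all }x,y\in K.\]
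This also holds for $y\notin K$, because then $S_\tau u_+(y)\leq\kappa\|u_+\|$.
Taking the supremum over $y\in\X$ and the infimum over $x\in K$, we get $(1-\kappa)\|u_+\|\leq C_1|m|+(C_1+1)\Delta(u_+)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mean}]
In the first two steps we assume Hypothesis~\ref{hyp} and take $\lambda=\lambda_*$. The third one is the converse.

\step1
We construct $h$.
For $z>0$ the function $u_z=\int_0^\infty\e^{-zt}S_t\1\,dt$ is bounded.
An argument of Datko~\cite{Datko} shows that $\|u_z\|\to\infty$ as $z\to0$.
Indeed, otherwise $\int_0^\infty S_t\1\,dt\leq C$ by monotone convergence.
Since $S_t\1\leq\|S_{t-s}\|S_s\1$ for $s\leq t$, integration over $s\in[t-1,t]$ shows that $\|S_t\|$ is bounded.
Integration over $s\in[0,t]$ then gives $t\|S_t\|\leq C$, which contradicts $\|S_t\|\geq1$.

From the identity $S_su_z=\e^{zs}\big(u_z-\int_0^s\e^{-zt}S_t\1\,dt\big)$ we see that the functions $v_n=u_{1/n}/\|u_{1/n}\|$ satisfy $\Delta(v_n)\to0$.
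By Lemma~\ref{lem:harnack} there is $c>0$ such that $c\leq v_n\leq1$ on $K$ for large $n$.
Given a bounded real function $u$, let $m=\inf_Ku/v_n$.
Then $|m|\leq\|u\|/c$ and $\inf_K(u-mv_n)=0$, so Lemma~\ref{lem:harnack} gives
\begin{equation}\label{simple}
\|u-mv_n\|\leq C\big(\Delta(u)+\|u\|\Delta(v_n)\big).
\end{equation}
For $u=v_k$ we have $m\geq0$, so the right-hand side also bounds $|1-m|$.
Thus $(v_n)$ is a Cauchy sequence.
Its limit $h\geq0$ satisfies $\|h\|=1$, $\inf_Kh\geq c$ and $\Delta(h)=0$, whence $S_th=h$ for all $t$.
Letting $n\to\infty$ in~\eqref{simple} shows that the distance from $u$ to $\R h$ is at most $C\Delta(u)$.
Fixing $x_0\in K$, we deduce that
\begin{equation}\label{poincare}
\Big\|u-\frac{u(x_0)}{h(x_0)}\,h\Big\|\leq C\Delta(u).
\end{equation}

\step2
We have $S_\tau\1\leq\kappa+C\1_K\leq\kappa+C'h$.
By iteration there is $\eta>0$ such that
\begin{equation}\label{lyap}
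S_t\1\leq C\e^{-\eta t}+Ch\qquad\text{for all }t\geq0.
\end{equation}
In particular $\sup_t\|S_t\|<\infty$, so that $\|S_sA_t-A_t\|\leq Cs/t$.
Apply~\eqref{poincare} to $u=A_tf$.
With the positive measure $\nu_t=\delta_{x_0}A_t/h(x_0)$, we obtain $\|A_t-h\otimes\nu_t\|\leq C/t$.
Since $A_{t'}h=h$, this gives $\|A_{t'}A_t-h\otimes\nu_t\|\leq C/t$ for all $t'>0$.
As $A_t$ and $A_{t'}$ commute, we get $\|\nu_t-\nu_{t'}\|\leq C/t+C/t'$.
So $\nu_t$ converges to a positive measure $\gamma$, with $\gamma(h)=1$ and $\gamma S_s=\gamma$ for all $s$, and
\begin{equation}\label{cesaro}
\|A_t-\Pi\|\leq C/t\qquad\text{for all }t>0.
\end{equation}
Invariant functions and measures are fixed by $A_t$, hence by $\Pi$, so they are multiples of $h$ and $\gamma$.
Integrating $S_\tau\1\leq\kappa+C\1_K$ against $\gamma$ gives $\gamma(K)>0$.

\step3
Assume now~\eqref{mean} for some eigentriplet.
Choose $t_0>0$ with $\|A_{t_0}-\Pi\|\leq1/2$, and let $W=\int_0^{t_0}(1-s/t_0)S_s\1\,ds$.
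Fubini's theorem gives $S_tW-W=\int_0^tS_s(A_{t_0}\1-\1)\,ds$.
So for each $x$ the function $w(t)=S_tW(x)$ is absolutely continuous, and almost everywhere
\[w'(t)\leq-\tfrac12S_t\1(x)+\gamma(\1)h(x)\leq-\eta w(t)+\gamma(\1)h(x),\qquad\eta=\frac1{2\|W\|}.\]
Hence $S_tW\leq C\e^{-\eta t}+Ch$.
Since $S_{t_0}\1\leq CS_s\1$ for $s\leq t_0$, we have $S_{t_0}\1\leq CW$, and~\eqref{lyap} follows.
Together with $S_th=h$, it shows that $\lambda=\lambda_*$.

Let $C$ be the constant in~\eqref{lyap}.
We take $b=\lambda$, $\kappa=1/2$, $K=\{Ch\geq1/4\}$, and $\tau$ such that $C\e^{-\eta\tau}\leq1/4$.
Then~\ref{C1} holds.
For $x,y\in K$ and $f\geq0$, setting $\varepsilon=\|A_T-\Pi\|$, we have
\[A_Tf(y)\leq\gamma(f)+\varepsilon\|f\|\leq4Ch(x)\gamma(f)+\varepsilon\|f\|\leq4C\,A_Tf(x)+(4C+1)\varepsilon\|f\|.\]
For $T$ large this gives~\ref{C2}, with $\rho_{x,y}$ and $\rho'_{x,y}$ uniform on $[0,T]$.
\end{proof}

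The proof of Theorem~\ref{th:main} requires three lemmas, in which Hypothesis~\ref{hyp} is assumed.
We will often use that, by~\eqref{lyap} and $S_th=h$, every finite signed measure $\nu$ satisfies
\begin{equation}\label{twonorms}
|\nu S_t|(h)\leq|\nu|(h)\qquad\text{and}\qquad\|\nu S_t\|\leq C\e^{-\eta t}\|\nu\|+C|\nu|(h).
\end{equation}
Let $\Sigma$ be the set of $\xi\in\R$ for which some bounded measurable complex function $g\neq0$ satisfies $S_tg=\e^{i\xi t}g$ for all $t\geq0$.

\begin{lem}\label{lem:spectrum}
\begin{enumerate}[label={\rm(\alph*)},leftmargin=8mm]
\item If $\xi\notin\Sigma$, then $\sup_{t>0}\big\|\int_0^t\e^{-i\xi s}S_s\,ds\big\|<\infty$.
\item If $\xi\in\Sigma$, an associated eigenfunction $g$ can be normalized so that $|g|\leq h$, with equality $\gamma$-almost everywhere.
Then, for all $x$ in $Y_g=\{|g|=h>0\}$ and all $t\geq0$,
\begin{equation}\label{phase}
g=\e^{i\xi t}\,\frac{g(x)}{h(x)}\,h\qquad\delta_xS_t\text{-almost everywhere.}
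\end{equation}
\item Either $\Sigma=\{0\}$, or $\Sigma=\frac{2\pi}p\Z$ for some $p>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that the supremum is infinite.
Choose $t_n>0$ and $\|f_n\|\leq1$ such that $U_n=\int_0^{t_n}\e^{-i\xi s}S_sf_n\,ds$ satisfies $\|U_n\|\to\infty$, and set $u_n=U_n/\|U_n\|$.
Then $\|\e^{-i\xi t}S_tu_n-u_n\|\leq Ct/\|U_n\|$.
Consequently $\|A^\xi_tu_n-u_n\|\to0$ for each $t>0$, where $A_t^\xi=\frac1t\int_0^t\e^{-i\xi s}S_s\,ds$.

After extraction, $u_n$ converges weakly in $L^2(\gamma)$.
Since $|u_n|\leq1$, the sequence $\nu(u_n)$ then converges for every complex measure $\nu\ll\gamma$.
We have $|\delta_xA_t^\xi|\leq\delta_xA_t$, and by~\eqref{cesaro} the singular part of $\delta_xA_t$ with respect to $\gamma$ has mass at most $C/t$.
Therefore $\limsup_{n,k\to\infty}|u_n(x)-u_k(x)|\leq2C/t$ for all $x$ and $t$.
So $u_n$ converges everywhere to a function $g$, and $S_tg=\e^{i\xi t}g$ by dominated convergence.
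Finally,
\[1=\|u_n\|\leq\big\|A_t|u_n|\big\|+o(1)\leq\gamma(|u_n|)+C/t+o(1),\]
which gives $\gamma(|g|)\geq1$. Hence $\xi\in\Sigma$.

(b) We have $|g|\leq S_t|g|$, hence $|g|\leq A_t|g|\to\gamma(|g|)h$.
Thus $\gamma(|g|)>0$, and the normalization $\gamma(|g|)=1$ gives $|g|\leq h$ and $\gamma(h-|g|)=0$.
Let $x\in Y_g$ and $\zeta=\e^{i\xi t}g(x)/h(x)$, so that $|\zeta|=1$.
The function $h-\operatorname{Re}(\bar\zeta g)$ is nonnegative and its integral against $\delta_xS_t$ is zero.
This proves~\eqref{phase}.

(c) Let $\xi,\xi'\in\Sigma$, with normalized eigenfunctions $g,g'$.
Both $Y_g$ and $Y_{g'}$ carry the probability measure $h\gamma$, so they have a common point $x$.
Let $w=g\,\overline{g'}/h$, extended by zero on $\{h=0\}$.
By~\eqref{phase}, $S_tw(x)=\e^{i(\xi-\xi')t}w(x)$, and $w(x)\neq0$.
Then~(a) shows that $\xi-\xi'\in\Sigma$.
As $0\in\Sigma$, the set $\Sigma$ is a group.
If $\xi\in\Sigma\setminus\{0\}$, the invariance of $\gamma$ gives $\gamma(g)=0$, so $\|\int_0^tS_sg\,ds\|\leq C\|g\|$ by~\eqref{cesaro}.
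For $t=\pi/|\xi|$ this reads $2/|\xi|\leq C$. Hence $\Sigma$ is discrete.
\end{proof}

The next lemma is of Katznelson--Tzafriri type~\cite{ESZ,Vu}.
Since $(S_t)$ need not be strongly continuous, we give the proof, which follows the usual Tauberian scheme.

\begin{lem}\label{lem:tauber}
If $\varepsilon>0$ is such that $\e^{i\xi\varepsilon}=1$ for all $\xi\in\Sigma$, then $\|S_tA_\varepsilon-\Pi\|\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
The kernels $F_t=S_t-\Pi$ are uniformly bounded and satisfy $F_tF_s=F_{t+s}$.
So $G(z)=\int_0^\infty\e^{-zt}F_t\,dt$ is holomorphic in operator norm for $\operatorname{Re}z>0$, and satisfies the resolvent identity.
Its Taylor series at $z_0$ is $\sum_n(z_0-z)^nG(z_0)^{n+1}$.

Let $\Sigma^*=\Sigma\setminus\{0\}$ and $\xi\notin\Sigma^*$.
The integrals $\int_0^t\e^{-i\xi s}F_s\,ds$ are bounded in norm by some $C_\xi$, by~\eqref{cesaro} if $\xi=0$ and by Lemma~\ref{lem:spectrum}(a) otherwise.
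An integration by parts gives $\|G(r+i\xi)\|\leq C_\xi$ for all $r>0$.
For $r<1/C_\xi$, the Taylor series at $r+i\xi$ therefore extends $G$ holomorphically to a neighborhood of $i\xi$.

Let $\chi\in L^1(\R)$ be such that $\hat\chi(\xi)=\int\e^{-i\xi t}\chi(t)\,dt$ has compact support disjoint from $\Sigma^*$.
Fourier inversion gives
\[\int_0^\infty\chi(t-s)\e^{-rs}F_s\,ds=\frac1{2\pi}\int_\R\e^{i\xi t}\hat\chi(\xi)\,G(r+i\xi)\,d\xi.\]
We may let $r\to0$ on both sides, and the Riemann--Lebesgue lemma then yields
\begin{equation}\label{RL}
\Big\|\int_0^\infty\chi(t-s)F_s\,ds\Big\|\xrightarrow[t\to\infty]{}0.
\end{equation}
As $F$ is bounded, the set of $\chi$ satisfying~\eqref{RL} is closed in $L^1(\R)$.
We now use that closed discrete sets are sets of spectral synthesis~\cite[Theorem~7.2.4]{Rudin}: every $\chi\in L^1(\R)$ whose transform vanishes on $\Sigma^*$ is a limit in $L^1(\R)$ of functions whose transforms have compact support disjoint from $\Sigma^*$.
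So~\eqref{RL} holds for $\chi=\varepsilon^{-1}\1_{[-\varepsilon,0]}$, which is the claim.
\end{proof}

The last lemma turns convergence in $\gamma$-mean into convergence in operator norm.

\begin{lem}\label{lem:unif}
Let $B$ be a bounded signed kernel which commutes with every $S_t$, and let $d_t(x)=|\delta_xS_tB|(h)$.
Then $d_{t+s}\leq d_t$ and $d_{t+s}\leq S_sd_t$.
Moreover, with $C$ independent of $B$,
\[\|S_{3t}B\|\leq C\gamma(d_t)+C\|B\|/t\qquad\text{for all }t>0.\]
\end{lem}

\begin{proof}
The function $d_t$ is measurable because the $\sigma$-field is countably generated, and $d_t\leq C\|B\|$.
The first two inequalities come from
\[\delta_xS_{t+s}B=(\delta_xS_tB)S_s=\int\delta_yS_tB\;(\delta_xS_s)(dy).\]
They give $d_{2t}\leq S_sd_t$ for all $s\leq t$.
Averaging in $s$ and using~\eqref{cesaro}, we get $d_{2t}\leq A_td_t\leq\gamma(d_t)+C\|B\|/t$.
It remains to apply~\eqref{twonorms} to $\nu=\delta_xS_{2t}B$.
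\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We treat $\Sigma\neq\{0\}$ in Steps~\#1 and~\#2, and $\Sigma=\{0\}$ in Steps~\#3 and~\#4.

\step1
Assume that $\Sigma=\frac{2\pi}p\Z$.
We show that $S_{np}$ converges exponentially fast in operator norm.
Let $g$ be a normalized eigenfunction for $\xi=2\pi/p$, let $Y=Y_g$, and define $\phi:Y\to\T$ by $g=\e^{2i\pi\phi/p}h$.
We say that a signed measure $\nu$ \emph{has phase $\theta$} if $h|\nu|$ is carried by $\{\phi=\theta\}$.
By~\eqref{phase}, and since $S_th=0$ on $\{h=0\}$,
\begin{equation}\label{shift}
\text{if $\nu$ has phase $\theta$, then $\nu S_t$ has phase $\theta+t$.}
\end{equation}
The key point is that averaging over one period creates no cancellation for such a measure:
\begin{equation}\label{fibre}
|\nu S_p|(h)\leq\|\nu A_p\|.
\end{equation}
To see this, take $f$ with $|f|\leq h$.
Define $\tilde f(y)=S_{p-s}f(y)$ if $y\in Y$ and $\phi(y)=\theta+s$ with $s\in[0,p)$, and $\tilde f=0$ outside $Y$.
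This function is measurable.
For each $s\in[0,p)$, the functions $\tilde f$ and $S_{p-s}f$ are dominated by $h$ and agree on $\{\phi=\theta+s\}$.
So $\nu S_s\tilde f=\nu S_pf$ by~\eqref{shift}.
Averaging in $s$ gives $\nu S_pf=\nu A_p\tilde f\leq\|\nu A_p\|$, which proves~\eqref{fibre}.

We apply Lemma~\ref{lem:unif} to $B=S_{np}-I$.
For $x\in Y$ the measure $\nu=\delta_xS_tB$ has phase $\phi(x)+t$, so~\eqref{fibre} gives
\[d_{t+p}(x)\leq\|\delta_x(S_{t+np}A_p-S_tA_p)\|\leq2\sup_{s\geq t}\|S_sA_p-\Pi\|.\]
Besides, $d_t=0$ on $\{h=0\}$, and $\gamma$ is carried by $Y\cup\{h=0\}$.
By Lemma~\ref{lem:tauber}, $\gamma(d_t)\to0$ uniformly in $n$.
Hence $\sup_n\|S_{t+np}-S_t\|\to0$, and $S_{np}$ converges in norm to a positive kernel $P$.
This kernel commutes with every $S_t$ and satisfies $P^2=PS_p=P$ and $PA_p=\Pi$.
Since $(S_p-P)^n=S_{np}-P$ tends to zero in norm, it does so geometrically, and
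\begin{equation}\label{perconv}
\|S_t-PS_t\|\leq C\e^{-\omega t}.
\end{equation}

\step2
We identify $P$.
Fix $x_0\in Y$, and multiply $g$ by a constant of modulus one so that $\phi(x_0)=0$.
The measure $\gamma_\theta=\delta_{x_0}PS_\theta/h(x_0)$ only depends on $\theta$ modulo $p$.
It has phase $\theta$, and satisfies $\gamma_\theta(h)=1$ and $\gamma_\theta S_t=\gamma_{\theta+t}$.
The identity $PA_p=\Pi$ gives $\frac1p\int_\T\gamma_\theta\,d\theta=\gamma$.

For $x\in Y$, the measure $\nu=\delta_xP-h(x)\gamma_{\phi(x)}$ has phase $\phi(x)$ and satisfies $\nu S_p=\nu=\nu P$.
Moreover $\nu A_p=\nu\Pi=\nu(h)\gamma=0$.
So $|\nu|(h)=0$ by~\eqref{fibre}, and then $\nu=0$ by~\eqref{twonorms} with $t=np\to\infty$.
Thus $\delta_xP=h(x)\gamma_{\phi(x)}$ on $Y$, while $\delta_xP=0$ on $\{h=0\}$ by~\eqref{lyap}.

Since $|g|\leq S_s|g|$, the function $S_s(h-|g|)$ is nonincreasing in $s$.
Hence
\[0\leq P(h-|g|)=PS_p(h-|g|)\leq PA_p(h-|g|)=\gamma(h-|g|)\,h=0.\]
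For any $\mu$, the measure $\mu P$ is therefore carried by $Y\cup\{h=0\}$.
We deduce that
\[\mu P=(\mu P)P=\int_\T\gamma_\theta\,m_\mu(d\theta),\]
where $m_\mu$ is the image of $h\,(\mu P)$ under $\phi$.
If $\mu$ is carried by $Y$, the formula for $\delta_xP$ shows that $m_\mu$ is also the image of $h\mu$.
With~\eqref{perconv}, this proves~\ref{ii}.
Note that~\eqref{sing} holds in this case too, by~\eqref{shift}, because each set $\{\phi=\theta\}$ is $\gamma$-null.

\step3
Assume now that $\Sigma=\{0\}$.
We prove properties (a), (b) and (c) of~\ref{iii}.
Property~(a) is Lemma~\ref{lem:tauber}.

Let $f$ be as in~(b).
Then $s\mapsto S_sf(x)$ is right-continuous, so $w_\varepsilon=\sup_{0\leq s<\varepsilon}|S_sf-f|$ is measurable.
It is bounded and decreases to $0$ with $\varepsilon$.
Writing $S_{t+\varepsilon}f=\frac1\varepsilon\int_0^\varepsilon S_{t+\varepsilon-s}S_sf\,ds$, we get $|S_{t+\varepsilon}f-S_tA_\varepsilon f|\leq S_tA_\varepsilon w_\varepsilon$.
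By~(a), $\limsup_t\|S_tf-\Pi f\|\leq\gamma(w_\varepsilon)$, which tends to $0$ with $\varepsilon$.

Let $\mu\ll\gamma$.
As $\gamma$ is invariant, $t\mapsto\mu S_t$ takes its values in the separable space $L^1(\gamma)$.
This map is bounded and weakly measurable, hence locally Bochner integrable by Pettis' theorem.
At a Lebesgue point $t_0$ we have $\|\mu S_{t_0}A_\varepsilon-\mu S_{t_0}\|\to0$ as $\varepsilon\to0$.
By~(a), $\limsup_t\|\mu S_t-\mu\Pi\|\leq C\|\mu S_{t_0}A_\varepsilon-\mu S_{t_0}\|$, and~(c) follows.

\step4
Still assuming $\Sigma=\{0\}$, we separate~\ref{i} from~\ref{iii} by a zero-two type argument.
Apply Lemma~\ref{lem:unif} to $B=I-\Pi$.
The functions $d_t$ decrease to a function $d$ which satisfies $d\leq S_sd$ for all $s$.
Let $D=\gamma(d)$.
Then $d\leq A_sd\to Dh$, so $d\leq Dh$, with equality $\gamma$-almost everywhere.

If $D=0$, Lemma~\ref{lem:unif} gives $\|S_t-\Pi\|\to0$.
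As $S_t-\Pi$ is a bounded semigroup, the decay is exponential and~\ref{i} holds.

Suppose that $D>0$, and let $x$ be such that $d(x)=Dh(x)$.
Let $\delta_xS_t=\mu_{\rm a}+\mu_{\rm s}$ be the Lebesgue decomposition with respect to $\gamma$.
For all $r\geq0$,
\[d_{t+r}(x)\leq\|\mu_{\rm a}(S_r-\Pi)\|+\mu_{\rm s}(d_r).\]
Letting $r\to\infty$ and using~(c), we obtain $Dh(x)\leq D\mu_{\rm s}(h)=D\big(h(x)-\mu_{\rm a}(h)\big)$.
So $\mu_{\rm a}(h)=0$, which proves~\eqref{sing}.

Let $k_n$ be the norm of $S_n-\Pi$ acting on $L^1(\gamma)$.
Testing against the functions $\1_E-\1_{\X\setminus E}$, with $E$ in a countable generating algebra, we find $\|\delta_x(S_n-\Pi)\|\leq k_n$ for $\gamma$-almost every $x$.
Hence $k_n\gamma(\1)\geq\gamma(d_n)\geq D$.
The uniform boundedness principle, applied to $r_n^{-1}(S_n-\Pi)$, gives the absence of a rate.
So~\ref{iii} holds.

\medskip\noindent{\bf Conclusion.}
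The three cases exclude each other.
Indeed~\eqref{sing} is incompatible with~\eqref{conv}.
In case~\ref{ii} the map $t\mapsto\gamma_0S_tA_{p/2}$ is periodic and nonconstant, which is incompatible with both~\eqref{conv} and~\ref{iii}(a).

If~\ref{i} holds and $x,x'\in K$, then $(\delta_xS_t\wedge\delta_{x'}S_t)(K)\to\min(h(x),h(x'))\gamma(K)>0$, so~\eqref{overlap} holds.
If~\ref{i} fails, then~\eqref{sing} holds.
Since $\gamma(K)>0$, it follows that
\begin{equation}\label{null}
\text{there are $x\in K$ and a $\gamma$-null set $Z$ which carries $h\,(\delta_xS_n)$ for every $n\in\N$.}
\end{equation}
As $\gamma(S_n\1_Z)=0$, there is $x'\in K$ such that $S_n\1_Z(x')=0$ for all $n$.
The function $t\mapsto(\delta_xS_t\wedge\delta_{x'}S_t)(h)$ then vanishes at all integers.
It is nondecreasing, because $(\nu\wedge\nu')S_s\leq\nu S_s\wedge\nu'S_s$ and $S_sh=h$.
So it vanishes identically.
Since $h>0$ on $K$, \eqref{overlap} fails.
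\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
Part~(a) follows from the two theorems, since~\eqref{conv} implies~\eqref{mean}.

(b) Suppose that~\eqref{conv} fails, and take $x$ and $Z$ as in~\eqref{null}.
A nonsingular crossing measure from $x$ to $y\in K$ dominates $c\1_E(s)\,ds$, for some $c>0$ and some set $E\subset[0,L]$ of Lebesgue measure $|E|>0$.
By~\eqref{crossing}, for every integer $n\geq L$ the set $Z$ carries $h\int_E\delta_yS_{n-s}\,ds$.
So
\[\int_{n-L}^nS_s\1_Z(y)\,ds\geq\int_ES_{n-s}(h\1_Z)(y)\,ds=|E|\,h(y)>0.\]
This is impossible, since $\int_0^\infty S_s\1_Z(y)\,ds\leq C$ by~\eqref{cesaro}.

(c) We have seen that Hypothesis~\ref{hyp} holds.
If $h(x)=0$, then $\delta_xM_t(K)=0$ for all $t$.
Then~\eqref{CG1} gives $\beta^n\psi(x)\leq M_{n\tau}V(x)\leq\alpha^nV(x)$ for all $n$, which is absurd.
So $h>0$.
Any eigentriplet $(\gamma',h',\lambda')$ thus satisfies $\gamma'(h)>0$, which forces $\lambda'=\lambda$, and uniqueness follows from Theorem~\ref{th:mean}.

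Under~\eqref{CG3}, the measures $\delta_xM_\tau$ and $\delta_{x'}M_\tau$ both dominate a positive multiple of $\int\delta_yM_{\tau-s}\,(\sigma_{x,y}\wedge\sigma_{x',y})(ds)$, which charges $K$ for a suitable $y$.
So~\eqref{overlap} holds.
Finally, if $\sigma_{x,y}^{*n}$ is not singular, then for every $x'\in K$ a multiple of $\sigma_{x',x}*(\sigma_{x,y}*\sigma_{y,x})^{*n}$ is a nonsingular crossing measure from $x'$ to $x$, and~(b) applies.
\end{proof}

\section{An application to a selection-mutation equation}\label{sec:app}

We now classify the asymptotic behaviors of the equation
\begin{equation}\label{pde}
\partial_tu(t,x)+\partial_xu(t,x)=\int_\R u(t,y)Q(y,dx)\,dy+a(x)u(t,x),\qquad x\in\R,
\end{equation}
which models a population subject to mutations in a shifting environment.
Its principal eigenvalue problem was studied by Coville and Hamel~\cite{CH} for mutation kernels with a density.
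Exponential convergence is proved in~\cite{CG} for continuous coefficients, when $Q(x,\cdot)$ dominates a fixed multiple of the Lebesgue measure on $(x-\epsilon,x+\epsilon)$.
A multidimensional version is treated in~\cite{Vel}.
Here we need neither continuity nor any density.

\medskip

Let $a:\R\to\R$ be measurable and locally bounded, and let $Q$ be a positive measurable kernel.
We suppose that
\begin{equation}\label{hypa}
\lim_{|x|\to\infty}a(x)=-\infty\qquad\text{and}\qquad\bar Q=\sup_{x\in\R}Q(x,\R)<\infty,
\end{equation}
and we set $\bar a=\sup a$.
Our only other assumption is that no point is a barrier to leftward motion:
\begin{equation}\label{hypQ}
\int_x^\infty Q\big(z,(-\infty,x)\big)\,dz>0\qquad\text{for all }x\in\R.
\end{equation}
With $E(x,s)=\exp\int_x^{x+s}a$, the semigroup of~\eqref{pde} is defined by the Duhamel formula
\begin{equation}\label{duhamel}
M_tf(x)=E(x,t)f(x+t)+\int_0^tE(x,s)\int_\R M_{t-s}f(y)\,Q(x+s,dy)\,ds.
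\end{equation}
Iterating this formula gives $M_t=\sum_{n\geq0}M_t^{(n)}$, where $M_t^{(n)}$ is the term with $n$ factors $Q$.
This series defines a jointly measurable semigroup of positive kernels on $\B(\1)$, with $\|M_t\|\leq\e^{(\bar a+\bar Q)t}$.
The solution with initial datum $u_0$ is $u(t,\cdot)=u_0M_t$.

Everything is governed by the law of the mutation sizes, namely the finite measure
\[J(B)=\int_\R Q(z,z+B)\,\e^{-|z|}\,dz.\]
Only its null sets matter.
For a convolution kernel, $Q(z,z+B)=J_0(B)$, it is simply $2J_0$.

\begin{theo}\label{th:app}
Under~\eqref{hypa} and~\eqref{hypQ}, Hypothesis~\ref{hyp} holds with $V=\1$.
The function $h$ is positive, and $\gamma$ has an almost everywhere positive density.
The three cases of Theorem~\ref{th:main} are the following, where $u_0\in L^1(\R)$ and $C,\omega>0$ do not depend on $u_0$.
\begin{enumerate}[label={\rm(\roman*)},itemsep=1mm,leftmargin=8mm]
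\item If $J$ is spread out, then
\[\Big\|\e^{-\lambda t}u(t,\cdot)-\Big(\int_\R hu_0\Big)\gamma\Big\|_{L^1}\leq C\e^{-\omega t}\|u_0\|_{L^1}.\]
\item If $J$ is carried by $p\Z$ for some $p>0$, and $p$ is the largest such number, then
\[\big\|\e^{-\lambda t}u(t,\cdot)-w(\cdot-t)\,\gamma\big\|_{L^1}\leq C\e^{-\omega t}\|u_0\|_{L^1},\qquad w(x)=p\sum_{k\in\Z}(hu_0)(x+kp).\]
\item Otherwise $\e^{-\lambda t}u(t,\cdot)\to(\int_\R hu_0)\gamma$ in $L^1$, but arbitrarily slowly.
For every $x$, the measure $\e^{-\lambda t}\delta_xM_t$ converges narrowly to $h(x)\gamma$ and is singular at all times.
\end{enumerate}
\end{theo}

The kernels considered in~\cite{CG} belong to the first case.
So does the purely atomic kernel $Q(x,\cdot)=\delta_{x-j(x)}$, for any positive nonconstant $C^1$ function $j$.
The kernel $\delta_{x-1}+\delta_{x+1}$, whose periodic behavior is announced in~\cite{CG}, belongs to the second case with $p=1$.
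The kernel $\delta_{x-1}+\delta_{x-\sqrt2}$ belongs to the third.

\medskip

We first construct crossing measures.
As in~\cite{CG}, the idea is to use the drift to reach a prescribed point exactly.

\begin{lem}\label{lem:cross}
\begin{enumerate}[label={\rm(\alph*)},leftmargin=8mm]
\item If $y\geq x$, then $E(x,y-x)\delta_{y-x}$ is a crossing measure from $x$ to $y$.
\item Let $x,y\in\R$ and $\ell>0$.
Restrict $Q(z,dz')\,dz$ to $[x,x+\ell]\times[y-\ell,y]$ and take its image under $(z,z')\mapsto y-x-(z'-z)$.
If this image is nonzero, a positive multiple of it is a crossing measure from $x$ to $y$.
\item For all $x,y\in\R$ there is a crossing measure from $x$ to $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Part~(a) follows from $\delta_xM_{y-x}\geq E(x,y-x)\delta_y$.
For $t\geq2\ell$, the second term of~\eqref{duhamel} and~(a) give
\[\delta_xM_t\geq\int_x^{x+\ell}\int_{[y-\ell,y]}E(x,z-x)\,E(z',y-z')\;\delta_yM_{t-(z-x)-(y-z')}\;Q(z,dz')\,dz.\]
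The factors $E$ are bounded from below on this domain, which proves~(b).

For~(c), let $y_0$ be the infimum of the points to which there is a crossing measure from $x$.
By~(a) and convolution, there is one from $x$ to every $y>y_0$.
Suppose that $y_0$ is finite.
By~\eqref{hypQ} and monotone convergence, $\int_{y_0+\epsilon}^\infty Q(z,(-\infty,y_0-\epsilon])\,dz>0$ for some $\epsilon>0$.
Then~(b) provides a crossing measure from $y_0+\epsilon$ to $y_0-\epsilon$, hence one from $x$ to $y_0-\epsilon$.
This contradicts the definition of $y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:app}]
We verify Hypothesis~\ref{hyp}, then compare $\gamma$ with the Lebesgue measure, and finally identify the cases.

\step1
Passing through the point $1$, Lemma~\ref{lem:cross} gives a crossing measure $\sigma$ from $0$ to $0$ which is carried by some interval $[1,L]$.
Choose $b\in\R$ such that $\int\e^{-bs}\sigma(ds)\geq1$.
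By~\eqref{crossing}, the function $m(t)=\e^{-bt}M_t\1(0)$ satisfies $m(t)\geq\inf_{[t-L,t-1]}m$ for $t\geq L$.
It is bounded from below by a positive constant on $[0,L]$, hence on $[0,\infty)$ by induction.
So $b\leq\lambda_*$.

By~\eqref{duhamel} and~\eqref{hypa},
\begin{equation}\label{infinity}
M_1\1(x)\leq E(x,1)+C\int_0^1E(x,s)\,ds\xrightarrow[|x|\to\infty]{}0.
\end{equation}
So~\ref{C1} holds with $\tau=1$, $\kappa=1/2$ and $K=[-R,R]$, for all large $R$.
Fix a crossing measure $\sigma_R$ from $R$ to $-R$.
For $x,y\in K$, the measure $c\,\delta_{R-x}*\sigma_R*\delta_{y+R}$ is a crossing measure from $x$ to $y$, where $c>0$ and the length $L$ can be chosen independently of $x$ and $y$.
This gives~\ref{C2} with $T=L$ and $\rho'_{x,y}=\delta_T$, and without the last term.
Thus Theorems~\ref{th:mean} and~\ref{th:main} apply.
Since $h>0$ on $K$, Lemma~\ref{lem:cross}(c) shows that $h>0$ everywhere.

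\step2
Fix $r>\bar a+\bar Q$ and a Borel set $Z$.
The bounded function $U=\int_0^\infty\e^{-rt}M_t\1_Z\,dt$ satisfies $\gamma(U)=\gamma(Z)/(r-\lambda)$.
If $Z$ is Lebesgue-null, \eqref{duhamel} gives $\|U\|\leq\bar Q\|U\|/(r-\bar a)$, so $U=0$.
If $Z$ is not Lebesgue-null, the first term of~\eqref{duhamel} shows that $U(y)>0$ for some $y$.
Then $U>0$ everywhere by Lemma~\ref{lem:cross}(c).
Hence $\gamma$ is equivalent to the Lebesgue measure.
In particular the semigroup preserves $L^1(\R)$.

\step3
We claim that, for all $n\geq0$, $x\in\R$ and $t\geq0$,
\begin{equation}\label{dyson}
\delta_xM^{(n)}_t\ll\delta_{x+t}*J^{*n}.
\end{equation}
This is clear for $n=0$.
Assume it for $n$, and let $J^{*(n+1)}(B)=0$.
Then $J^{*n}(B-v)=0$ for $J$-almost every $v$, hence for $Q(x+s,x+s+dv)\,ds$-almost every $(s,v)$.
For such $(s,v)$, the induction hypothesis gives $M^{(n)}_{t-s}\1_{x+t+B}(x+s+v)=0$.
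Integrating, we get $M_t^{(n+1)}\1_{x+t+B}(x)=0$, which proves the claim.

If $J$ is not spread out, \eqref{dyson} shows that every $\delta_xM_t$ is singular, so we are not in the ergodic case.
Conversely, suppose that $J^{*n}$ is not singular.
Let $J_R$ be the image under $(z,z')\mapsto z'-z$ of the restriction of $\e^{-|z|}Q(z,dz')\,dz$ to $[-R,R]^2$.
It increases to $J$ as $R\to\infty$, so $J_R^{*n}$ is not singular for large $R$.
By Lemma~\ref{lem:cross}(b) with $\ell=2R$, a multiple $\sigma$ of the image of $J_R$ under $v\mapsto2R-v$ is a crossing measure from $-R$ to $R$.
Then $(\sigma*\sigma_R)^{*n}$ is a nonsingular crossing measure from $-R$ to $-R$.
By Lemma~\ref{lem:cross}(c) and convolution, there is a nonsingular one between any two points.
Corollary~\ref{coro}(b) shows that we are in the ergodic case.

\step4
Suppose that we are in the periodic case, with period $p$.
By Step~\#2 the set $Y$ has full Lebesgue measure.
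For $x\in Y$ the measure $\delta_xM_t$ has an atom at $x+t$, so~\eqref{shift} gives $x+t\in Y$ and $\phi(x+t)=\phi(x)+t$.
Hence $Y=\R$ and, after shifting the phase, $\phi(x)=x$ modulo $p$.
By~\eqref{shift} again, $\delta_xM_t^{(1)}$ is carried by $x+t+p\Z$.
This measure is equivalent to the translate by $x+t$ of $\int_x^{x+t}Q(z,z+\cdot)\,dz$.
As $x$ and $t$ are arbitrary, $J$ is carried by $p\Z$.

Conversely, suppose that $J$ is carried by $q\Z$ for some $q>0$.
By~\eqref{dyson}, the function $g(x)=\e^{2i\pi x/q}h(x)$ satisfies $S_tg=\e^{2i\pi t/q}g$, so $2\pi/q\in\Sigma$.
We are therefore in the periodic case, and $p$ is a multiple of $q$.
This shows that $p$ is the largest possible value of $q$.

For $\mu=u_0\,dx$ we have $m_\mu=p^{-1}w(\theta)\,d\theta$.
Since $\gamma_\theta$ is carried by $\theta+p\Z$,
\[\int_\T\gamma_{\theta+t}\,m_\mu(d\theta)=\frac1p\int_\T w(\theta-t)\,\gamma_\theta\,d\theta=w(\cdot-t)\,\gamma,\]
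and~\eqref{per} gives~(ii).

\medskip\noindent{\bf Conclusion.}
Any other measure $J$ leads to the singular case.
Statement~(iii) then follows from Theorem~\ref{th:main} and Steps~\#2 and~\#3, since~\eqref{duhamel} shows that $M_sf\to f$ pointwise as $s\to0$ for every bounded continuous $f$.
\end{proof}

Finally, all these semigroups satisfy~\eqref{CG1} and~\eqref{CG2}, with $V=\1$ and $\psi=h$.
Indeed $h\leq S_1\1$ vanishes at infinity by~\eqref{infinity}.
So~\eqref{lyap} gives $S_\tau\1\leq\frac12+C\1_Kh$ for a fixed large interval $K$ and all large $\tau$, and Step~\#1 gives~\eqref{CG2} for all large $\tau$.
None of the three cases of Theorem~\ref{th:main} can thus be discarded, even under the Lyapunov and path crossing conditions of~\cite{CG}.

\end{document}
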